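# Action and Complexity of Real Tunnelling Geometries

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Gibbons asked whether the action for creating a closed universe with negative cosmological constant must grow with the complexity of the initial 3-geometry. For instantons of constant curvature it is known that it does. We consider arbitrary compact Einstein instantons, for which the action controls neither the 3-volume nor the Matveev complexity of the boundary. We prove that the simplicial volume of the boundary is nevertheless at most a universal constant times the Euler number of the instanton, with no assumption on curvature, symmetry or injectivity radius. If the doubled instanton is aspherical, or if the Weyl tensor is bounded in mean square, the Euler number may be replaced by the action. We also show that a universe whose volume is large compared with the Euler number must have, over most of that volume, nearly the curvature of $\mathbb R\times H^2$.

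## Introduction

In semi-classical quantum cosmology the birth of a closed universe $\Sigma$ is described by a real tunnelling geometry [1]. In vacuum its Riemannian part is a compact, connected, orientable 4-manifold $M$ satisfying $R_{\alpha\beta}=\Lambda g_{\alpha\beta}$, whose boundary $\Sigma$ is totally geodesic. The boundary need not be connected. Throughout this paper $\Lambda<0$, so that the action is

$$
I_{\rm euc}={|\Lambda|\over 8\pi}\,{\rm vol}(M).
$$

The Gauss-Bonnet theorem relates it to the Euler number $e(M)$ and the Weyl tensor $W$:

$$
e(M)={2|\Lambda|\over 3\pi}I_{\rm euc}+{1\over 32\pi^2}\int_M W_{\alpha\beta\gamma\delta}W^{\alpha\beta\gamma\delta}. \tag{1}
$$

Gibbons [2] gave hyperbolic and product examples. He asked whether the action increases with the complexity of $\Sigma$, measured by its volume or by Matveev's invariant. For hyperbolic $M$ the matter is well understood. Examples with connected boundary exist [3]. Basmajian's collar theorem [4] shows that ${\rm vol}(M)$ grows with ${\rm vol}(\Sigma)$, and Miyamoto's packing theorem [5] gives a linear bound. Other proofs use the orthospectrum [6]. All of these arguments rest on hyperbolic trigonometry.

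The sum over saddle points, however, includes all Einstein metrics, and Dehn filling supplies infinitely many which are not locally homogeneous [7,8]. I know of no earlier bound on the simplicial volume of the boundary of a general Einstein instanton. The purpose of this paper is to give one.

Let ${\cal V}(\Sigma)$ be the total volume, at unit radius of curvature, of the hyperbolic pieces in the geometric decomposition of $\Sigma$. This topological invariant is a fixed multiple of Gromov's simplicial volume [9]. If $\Sigma$ admits a hyperbolic metric it is the normalized volume considered in [2]. I shall prove that there is a universal constant $C$ such that *every real tunnelling geometry with $\Lambda<0$ satisfies*

$$
{\cal V}(\Sigma)\le C\,e(M). \tag{A}
$$

The proof also restricts the metric $h$ induced on $\Sigma$. At each point set

$$
D=\min\Bigl\{1,\ \min_{|n|=1}\bigl|\,|\Lambda|^{-1}{\rm Ric}_h+h-n\otimes n\,\bigr|\Bigr\}.
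$$

This vanishes just where the curvature is that of a line times a surface of Gauss curvature $\Lambda$. Then *every real tunnelling geometry with $\Lambda<0$ satisfies*

$$
|\Lambda|^{3/2}\int_\Sigma D\le C\,e(M). \tag{B}
$$

Finally, *if the double $2M$ is aspherical then*

$$
{\cal V}(\Sigma)+|\Lambda|^{3/2}\int_\Sigma D\le C\,|\Lambda|\,I_{\rm euc}. \tag{C}
$$

Asphericity, meaning that the universal cover is contractible, is a purely topological condition. It holds for the compact hyperbolic and product examples of [2], and for the long toral Dehn fillings of [7,8]. The linear growth in these inequalities cannot be improved, as finite covers of one hyperbolic instanton show.

## Real Tunnelling Geometries

From now on I choose units with $\Lambda=-3$ and write $e=e(M)$. The letters $C$ and $c$ denote positive universal constants, which may change from line to line.

In Gaussian coordinates the metric of the double $2M$ is $C^2$ across $\Sigma$. Being Einstein, it is smooth [10]. Thus $\Sigma$ is the fixed set of an isometric reflection $\theta$ of a closed Einstein manifold. The Gauss-Bonnet theorem gives

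$$
\int_{2M}|{\rm Rm}|^2=64\pi^2e,\qquad {\rm vol}(M)\le {4\pi^2\over3}e. \tag{2}
$$

Let $\nu$ be the inward unit normal of $\Sigma$. Let $E$ be the symmetric tensor on $\Sigma$ such that $E(v,v)$ is the sectional curvature of the plane spanned by $\nu$ and the unit vector $v$. The Gauss equation gives

$$
{\rm Ric}_h+3h=-E,\qquad R_h=-6. \tag{3}
$$

Apart from standard comparison geometry and elliptic theory, the proofs of (A), (B) and (C) use three published results.

The first is the regularity theorem of Cheeger and Tian [11, Theorem 0.8]. There is a universal $\epsilon>0$ such that on a closed Einstein 4-manifold with $|\Lambda|\le3$, for any $s\le1$,

$$
\int_{B(x,s)}|{\rm Rm}|^2\le\epsilon\quad\Longrightarrow\quad |{\rm Rm}|\le Cs^{-2}\ \hbox{ on }B(x,s/2). \tag{4}
$$

No lower bound on the volume of the ball is needed. Elliptic regularity, applied after pulling back by the exponential map, then gives $|\nabla^j{\rm Rm}|\le C_js^{-2-j}$ on $B(x,s/4)$.

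The second is due to Perelman [12]. Any metric with scalar curvature at least $-6$ on a closed orientable 3-manifold has volume at least ${\cal V}$. I shall use it in the following form. If $k$ is a metric on $\Sigma$ and $K>0$, then

$$
\int(8|df|^2+R_kf^2)\ge-K\int f^2\ \hbox{ for all }f\quad\Longrightarrow\quad{\cal V}(\Sigma)\le (K/6)^{3/2}\,{\rm vol}(\Sigma,k). \tag{5}
$$

To deduce this, consider a component with ${\cal V}>0$. It has no metric with $R\ge0$, since such a metric could be scaled to arbitrarily small volume. By the negative case of the Yamabe theorem [13], some metric $f^4k$ has scalar curvature $-6$. Its volume $v=\int f^6$ satisfies

$$
6v=-\int(8|df|^2+R_kf^2)\le K\int f^2\le K\,v^{1/3}\,{\rm vol}(k)^{2/3}.
$$

Now use ${\cal V}\le v$ and sum over components.

The third, needed only for (C), was outlined by Gromov and proved by Sauer [14]. The $L^2$-Betti numbers of a closed aspherical 4-manifold with ${\rm Ric}\ge-3g$ are at most $C$ times its volume.

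## Product Examples and Dehn Fillings

Some examples will explain the form of the results. By (3) and Perelman's theorem, ${\cal V}(\Sigma)\le{\rm vol}(\Sigma,h)$, so one might hope simply to bound the 3-volume. This is impossible. Multiply a closed surface of genus two by a one-holed torus with geodesic boundary of length $\ell$, both of curvature $\Lambda$. This is one of the product examples of [2], and

$$
e(M)=2,\qquad I_{\rm euc}={\pi\over|\Lambda|},\qquad {\rm vol}(\Sigma,h)={4\pi\ell\over|\Lambda|}.
$$

Every $\ell>0$ occurs. When $\ell$ is large, long stretches of the boundary lie very close to one another and enclose almost no 4-volume. Here $D=0$, and (B) says that this is essentially the only way to obtain a large universe at bounded Euler number.

Nor can one bound the Matveev complexity. Anderson, Carlip, Ratcliffe, Surya and Tschantz [7] constructed instantons with $e(M)=1$, and hence $I_{\rm euc}\le3\pi/(2|\Lambda|)$. Their boundaries are infinitely many distinct long Dehn fillings of one cusped hyperbolic 3-manifold. Only finitely many closed irreducible 3-manifolds have a given Matveev complexity [15], so it is unbounded on this family. By contrast ${\cal V}$ remains bounded.

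Finally, (A) does not follow from Gromov's bound on the simplicial volume of a closed manifold [9], which uses only a lower bound on the Ricci tensor. If $\Sigma$ is hyperbolic then $\Sigma\times[0,s]$ has ${\rm Ric}\ge-3g$, totally geodesic boundary, zero Euler number and arbitrarily small volume. We must use the full Einstein equations to exclude such thin slabs.

The plan is therefore as follows. Outside a set of 3-volume at most $Ce$, the boundary faces a nearby sheet of itself. The width of the gap is almost a static potential. The static equations force the geometry to approach $\mathbb R\times H^2$ in the mean. We may then shrink the $\mathbb R$ direction and apply (5).

## Regions of Large Curvature

For $x\in2M$ let $\rho(x)$ be the largest $s\le1$ for which the hypothesis of (4) holds. This function is positive and 1-Lipschitz. In this section I shall show that

$$
{\rm vol}_h\{x\in\Sigma:\rho(x)<1\}\le Ce. \tag{6}
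$$

We need to know that $\Sigma$ cannot pass too often through one small ball. More precisely, for a universal $\gamma>0$ and all $x\in\Sigma$,

$$
{\rm vol}_h\bigl(\Sigma\cap B(x,s)\bigr)\le Cs^3,\qquad s=\gamma\rho(x). \tag{7}
$$

Take an interior point $p$ of $M$ within distance $s$ of $x$. Pull the metric of $2M$ back to the ball of radius $100s$ in the tangent space at $p$. If $\gamma$ is small, (4) makes this metric as close as we please to a Euclidean one, with any fixed number of derivatives, after rescaling by $s^{-1}$. In particular the closed ball $B$ of radius $3s$ is convex, and the squared distance from any point of $B$ is smooth and strictly convex on $B$.

Let $P$ be the component of $B\cap\exp_p^{-1}(M)$ containing the origin. Because $\Sigma$ is totally geodesic, $P$ is locally convex. A shortest path in $P$ between two of its points is therefore a geodesic.

Let $T$ be the part of $P\cap\exp_p^{-1}(\Sigma)$ at distance less than $2s$ from the origin. A shortest path from $p$ to a point of $\Sigma$ may be taken to lie in $M$, by reflecting with $\theta$. Hence $\exp_p(T)$ contains $\Sigma\cap B(x,s)$.

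The normal segments of length $s$ leaving $P$ from distinct points $y_1,y_2$ of $T$ are disjoint. For suppose they met at $z$. At each $y_i$ the gradient of $d(z,\cdot)^2$ would point along the inward normal. Along a geodesic in $P$ from $y_1$ to $y_2$, this function would then have non-negative initial derivative and non-positive final derivative, contradicting strict convexity. The segments therefore sweep out a volume at least $cs\,{\rm vol}(T)$ inside $B$. Since ${\rm vol}(B)\le Cs^4$, we obtain (7).

Now let $\lambda=2^{-j}$ with $j\ge0$, and consider the part of $\Sigma$ where $\lambda/2\le\rho<\lambda$. Choose in it a maximal set of points $x_i$ whose mutual distances in $2M$ are at least $\gamma\lambda/2$. The integral of $|{\rm Rm}|^2$ over each $B(x_i,\lambda)$ exceeds $\epsilon$. By the Bishop-Gromov inequality no point lies in more than $C$ of these balls. By (2) there are thus at most $Ce$ points $x_i$, and by (7) this part of $\Sigma$ has volume at most $Ce\,8^{-j}$. Summing over $j$ gives (6).

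## Thin Regions and the Static Equations

For $x\in\Sigma$ let $u(x)\in(0,\infty]$ be the first positive time at which the inward normal geodesic from $x$ meets $\Sigma$. I shall call $u$ the *thickness* of the instanton.

Suppose $\rho(x)>1/2$. Let $\exp_x$ now denote the exponential map of $(\Sigma,h)$, and consider the map

$$
(y,t)\longmapsto\exp^{2M}_{\exp_xy}(t\nu),\qquad y\in T_x\Sigma,\quad |y|<60r,\quad |t|<60r.
$$

By (4) we may fix a universal $r<10^{-3}$ such that this is a local diffeomorphism, changing lengths by a factor of at most two. It need not be injective. The pulled back metric is $dt^2+h_t$, and all its coordinate derivatives have universal bounds. By reflection symmetry $h_t$ is even in $t$, and

$$
h_t=h-t^2E+O(t^4).
$$

The preimage $\tilde\Sigma$ of $\Sigma$ is a closed embedded totally geodesic hypersurface in this chart, one of whose components is $t=0$.

Take a point of $\tilde\Sigma$ with $|y|\le20r$ and $0<t\le20r$, and a unit speed geodesic of $\tilde\Sigma$ through it. The geodesic continues for length $10r$ in both directions, and cannot reach the component $t=0$. Along it

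$$
t''=\tfrac12\dot h_t(y',y'),\qquad |t''|\le Ct,
$$

where a dot denotes $\partial/\partial t$. Thus $z=t'/t$ obeys $z'\le C-z^2$. If $|z|$ were very large at our point, $z$ would become infinite within length $10r$ in one direction or the other. Hence $|t'|\le Ct$.

Where $t$ is small, $\tilde\Sigma$ is therefore locally a graph $t=w(y)$ with $|\partial w|\le Cw$. This bound allows the graph to be continued along straight lines in $y$. So every point of $\tilde\Sigma$ with $|y|<20r$ and sufficiently small height $t_0>0$ lies on a graph over the whole ball $|y|<20r$, with $ct_0\le w\le Ct_0$. Distinct graphs are disjoint, and so are ordered by height. Two things follow.

Firstly, there is a universal $\delta\in(0,1)$ with the following property. If $u(x)\le\delta$, then the graph through $(0,u(x))$ is the lowest one, so that $w=u\circ\exp_x$. In particular $u$ is smooth there, and

$$
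c\,u(x)\le u(\exp_xy)\le C\,u(x)\qquad\hbox{for }|y|<20r. \tag{8}
$$

Secondly, thickness costs 4-volume. Let $\tau(x)$ be the time at which the normal geodesic from $x$ ceases to minimize the distance to $\Sigma$. If $\tau(x)$ is small, its endpoint is not a focal point, so there is a second geodesic of length $\tau$ from that point to $\Sigma$. Lift it to the chart, starting at $(0,\tau)$. It is not the vertical segment down to the origin, so it ends at a point of $\tilde\Sigma$ with $0<t\le2\tau$. The graph through this point shows that $u(x)\le C\tau(x)$.

In all cases, then, $\min(u,1)\le C\min(\tau,r)$. The normal exponential map is injective for $0<t<\tau(x)$, and its Jacobian is at least $c$ for $t<r$. Therefore

$$
\int_{\Sigma\cap\{\rho>1/2\}}\min(u,1)\le C\,{\rm vol}(M)\le Ce. \tag{9}
$$

Define the thin region, and its successive interiors, by

$$
\Omega=\{x\in\Sigma:\rho(x)>\tfrac12,\ u(x)<\delta\},\qquad \Omega_s=\{x\in\Sigma:d_h(x,\Sigma\setminus\Omega)>s\}.
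$$

These sets are open. Suppose $x\notin\Omega_{10r}$ and $\rho(x)=1$. Some point within distance $10r$ of $x$ lies outside $\Omega$. It has $\rho>1/2$, and so has $u\ge\delta$. By (8), $u(x)\ge c$. Combining (6) and (9) we find

$$
{\rm vol}_h(\Sigma\setminus\Omega_{10r})\le Ce,\qquad \int_\Omega u\le Ce. \tag{10}
$$

The volume of $\Omega$ itself may be arbitrarily large.

It remains to find the equation satisfied by $u$ on $\Omega$. Substituting $t=w(y)$ in the geodesic equations, one finds that the graph is totally geodesic if and only if

$$
\partial_i\partial_jw-\Gamma^k_{ij}(h_t)\,\partial_kw-h_t^{kl}\,\partial_kw\,\dot h_{l(i}\,\partial_{j)}w=\tfrac12\dot h_{ij}\qquad\hbox{at }t=w.
$$

Since $h_t$ is even in $t$, this has the form

$$
\nabla^2w+wE=w^3Q_0+w^2Q_1*\partial w+w\,Q_2*\partial w*\partial w.
$$

Here and below $\nabla$ is the connection of $h$, $\nabla^2$ is the Hessian, and $*$ denotes a contraction. The $Q_i$ are functions of $(y,w)$ with universally bounded derivatives. Starting from $|\partial w|\le Cw$ and differentiating repeatedly, we get $|\nabla^jw|\le C_jw$ for all $j$. Each derivative of the right hand side is then bounded by a multiple of $w^3$.

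Put $\phi=\log u$. Let $O(u)$ stand for any tensor whose $j$-th covariant derivative is bounded by $C_ju$ for every $j\ge0$. Using (3), we have shown that on $\Omega$

$$
{\rm Ric}_h+3h=\nabla^2\phi+d\phi\otimes d\phi+O(u),\qquad |\nabla^j\phi|\le C_j\quad(j\ge1). \tag{11}
$$

Without the error term these are the vacuum equations for the static metric $-u^2dT^2+h$. By (10) the integral of the error is at most $Ce$.

## A Divergence Identity

On $\Omega$ write

$$
N=\nabla\phi,\qquad S=\nabla^2\phi,\qquad q=|N|^2-3.
$$

All of these are bounded, together with their derivatives. On $\mathbb R\times H^2$, with the static potential $\exp(\sqrt3\,x)$, both $S$ and $q$ vanish. The trace of (11) is

$$
\Delta\phi=-q+O(u). \tag{12}
$$

Since $S(N,\cdot)=\frac12dq$, equation (11) also gives

$$
{\rm Ric}_h(N,N)=\tfrac12N\cdot\nabla q+q(q+3)+O(u).
$$

Bochner's formula $\frac12\Delta q=|S|^2+N\cdot\nabla\Delta\phi+{\rm Ric}_h(N,N)$ now becomes

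$$
\Delta q+N\cdot\nabla q-2(q+3)q=2|S|^2+O(u). \tag{13}
$$

Combining (12) and (13) gives

$$
{\rm div}\bigl(\nabla q+(q+6)N\bigr)=2|S|^2+q^2+O(u). \tag{14}
$$

Divergence identities are a traditional tool in static uniqueness theorems, both for anti-de Sitter space and for the Nariai solution [16]. What matters about (14) is that the squares are not weighted by any power of $u$. They control the geometry however thin the instanton becomes.

I shall integrate such relations by the following rule. Suppose that $|Y|\le C$ and ${\rm div}\,Y\ge f_1-f_2$ on $\Omega$, where $0\le f_1\le C$ and $f_2\ge0$. Then

$$
\int_\Omega f_1\le\int_\Omega f_2+Ce. \tag{15}
$$

To see this, take a cut-off $0\le\eta\le1$ which vanishes outside $\Omega_r$, equals one on $\Omega_{2r}$ and has $|d\eta|\le1/r$. Multiply by $\eta$ and integrate by parts. Both $\int_\Omega|d\eta||Y|$ and $\int_\Omega(1-\eta)f_1$ are at most $Ce$ by (10).

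Applied to (14), the rule gives

$$
\int_\Omega\bigl(|S|^2+q^2\bigr)\le Ce. \tag{16}
$$

## Integrability of the Hessian

A mean square bound is not enough for our purpose, because a small shear can accumulate over a long distance. In this section I shall improve (16) to

$$
\int_\Omega\bigl(|S|+|q|\bigr)\le Ce. \tag{17}
$$

Consider $q$ first. For $0<\sigma\le1$ let $q_\sigma=(q^2+\sigma^2)^{1/2}$. Since $\Delta q_\sigma\ge(q/q_\sigma)\Delta q$, equations (12) and (13) imply

$$
{\rm div}(\nabla q_\sigma+q_\sigma N)\ge 2(q+3){q^2\over q_\sigma}-q\,q_\sigma-2|S|^2-Cu\ge(q+6)|q|-2|S|^2-Cu-C\sigma .
$$

Now $q+6\ge3$. Apply (15), let $\sigma\to0$, and use (10) and (16). The result is

$$
\int_\Omega|q|\le Ce. \tag{18}
$$

Next we need the derivatives of $q$. Commuting covariant derivatives gives

$$
\Delta S=\nabla^2\Delta\phi+{\rm Rm}_h*S+\nabla{\rm Ric}_h*N.
$$

By (11) and (12),

$$
\nabla{\rm Ric}_h=\nabla S+S*N+O(u),\qquad \nabla^2\Delta\phi=N*\nabla S+S*S+O(u).
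$$

Thus $S$ satisfies a system $\Delta S=A_1*\nabla S+A_2*S+O(u)$, whose coefficients have universally bounded derivatives. We may likewise regard (13) as a linear equation for $q$ with source $2|S|^2+O(u)$.

For such equations, the interior estimates bound the $C^2$ norm of a solution on a ball by its $L^1$ norm and the $C^1$ norm of the source on a larger ball. We apply them in the tangent space, where the injectivity radius plays no role. Write

$$
\langle f\rangle_s(x)=\int_{|y|<s}f(\exp_xy)\,d^3y .
$$

For $x\in\Omega_{3r}$ the equation for $S$, together with (8), gives

$$
\sup_{|y|\le2r}\bigl(|S|+|\nabla S|\bigr)\le C\bigl(\langle|S|\rangle_{3r}+u\bigr)(x). \tag{19}
$$

Square this and use the Cauchy-Schwarz inequality to bound the source in (13). We obtain

$$
|q|+|\nabla q|+|\nabla^2q|\le C\bigl(\langle|q|+|S|^2\rangle_{3r}+u\bigr)\qquad\hbox{on }\Omega_{3r}. \tag{20}
$$

The geodesic flow preserves the Liouville measure on $T\Sigma$, so for any $f\ge0$

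$$
\int_\Sigma\langle f\rangle_s={4\pi s^3\over3}\int_\Sigma f.
$$

Take $f=|q|+|S|^2$ on $\Omega$ and zero elsewhere, and integrate (20). On $\Omega\setminus\Omega_{3r}$ the left hand side is bounded and the volume is at most $Ce$. By (10), (16) and (18),

$$
\int_\Omega\bigl(|q|+|\nabla q|+|\nabla^2q|\bigr)\le Ce. \tag{21}
$$

Finally we show that $S$ is damped along the flow of $N$. Differentiating $q=|N|^2-3$ twice gives

$$
\tfrac12\nabla^2q=\nabla_NS+S^2+J,\qquad J(v,v)=h\bigl({\rm Rm}_h(v,N)N,v\bigr).
$$

In three dimensions the Ricci tensor determines the curvature. Identifying vectors with covectors, and using $R_h=-6$, we have

$$
J=|N|^2{\rm Ric}_h+{\rm Ric}_h(N,N)h-{\rm Ric}_hN\otimes N-N\otimes{\rm Ric}_hN+3\bigl(|N|^2h-N\otimes N\bigr).
$$

Substituting (11) gives

$$
J=(q+3)S+\bigl(\tfrac12N\cdot\nabla q+q(q+3)\bigr)h-\tfrac12(dq\otimes N+N\otimes dq)-q\,N\otimes N+O(u).
$$

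It follows that

$$
|\nabla_NS+3S|\le CG,\qquad G=|q|+|\nabla q|+|\nabla^2q|+|S|^2+u,
$$

and we already know that $\int_\Omega G\le Ce$. Put $S_\sigma=(|S|^2+\sigma^2)^{1/2}$. Using (12) once more,

$$
{\rm div}(-S_\sigma N)\ge 3|S|-CG-C\sigma .
$$

The rule (15), followed by the limit $\sigma\to0$, completes the proof of (17).

Inequality (B) follows at once. Where $N\ne0$ put $n=N/|N|$. Then (11) reads

$$
{\rm Ric}_h+3(h-n\otimes n)=S+q\,n\otimes n+O(u).
$$

Where $N=0$ we have $|q|=3$. Thus $D\le C(|S|+|q|+u)$ throughout $\Omega$, while $D\le1$ elsewhere. By (10) and (17), $\int_\Sigma D\le Ce$.

## Shrinking the Initial Data

We now construct a metric on $\Sigma$ to which (5) can be applied. We shall multiply lengths in the direction of $N$ by a factor $\alpha\le1$. To keep the curvature under control, $\alpha$ must dominate $|S|$ and $\log\alpha$ must have bounded gradient.

Set

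$$
b=|S|+|q|+u\ \hbox{ on }\Omega_{4r},\qquad b=1\ \hbox{ on }\Sigma\setminus\Omega_{4r}.
$$

Then $0<b\le C$, and $\int_\Sigma b\le Ce$ by (10) and (17). On the closed manifold $\Sigma$ solve

$$
a-\Delta a=b .
$$

The solution lies in $W^{2,p}$ for every finite $p$, so it is $C^1$. It is positive by the maximum principle, and $\int a=\int b\le Ce$.

I claim that

$$
b\le Ca\ \hbox{ on }\Omega,\qquad |\nabla a|\le Ca\ \hbox{ on }\Omega_r. \tag{22}
$$

Let $x\in\Omega$ and lift the equation to the ball $|y|<10r$ in $T_x\Sigma$. The coefficients are uniformly controlled, so the Dirichlet Green function of $1-\Delta$ with pole at the origin is at least $c$ on $|y|\le8r$. Since $a>0$ on the boundary of the ball,

$$
a(x)\ge c\,\langle b\rangle_{8r}(x).
$$

There are two cases.

(i) If $x\in\Omega_{7r}$, the ball $|y|<3r$ maps into $\Omega_{4r}$. Then (8), (19) and (20), with $|S|^2\le C|S|$, give $b(x)\le C\langle b\rangle_{3r}(x)$.

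(ii) If $x\notin\Omega_{7r}$, some $y_0$ with $|y_0|\le7r$ maps outside $\Omega$. Then $b=1$ on the image of $|y-y_0|<r$, so $\langle b\rangle_{8r}(x)\ge c$, while $b(x)\le C$.

This proves the first half of (22). It shows that on $\Omega$ the positive function $a$ solves $\Delta a=(1-b/a)a$ with a universally bounded coefficient. Harnack's inequality and the interior gradient estimate on $|y|<r$ give the second half.

Replace $a$ by a smooth function sufficiently close to it in $C^1$. Because $a$ is positive and $\Sigma$ is compact, (22) and the bound on $\int a$ persist with larger constants. Fix a universal $C_1$ with $b\le C_1a$ on $\Omega$. Fix also a smooth non-decreasing function $\psi$ with $\psi(s)=s$ for $s\le1/4$ and $\psi(s)=1$ for $s\ge1/2$. Define

$$
\alpha=\psi(C_1a)\ \hbox{ on }\Omega_r,\qquad\alpha=1\ \hbox{ elsewhere}.
$$

If $\alpha(x)<1$ then $b(x)<1/2$, so $x\in\Omega_{4r}$ and $|q(x)|<1/2$. Hence $\alpha$ is smooth, and it equals one outside a compact subset of the open set

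$$
U=\{x\in\Omega_r:|q|<1\}.
$$

On $U$ we have $2<|N|^2<4$. From (10), (22) and the boundedness of $S$,

$$
|S|\le C\alpha\ \hbox{ on }U,\qquad|\nabla\log\alpha|\le C,\qquad\int_\Sigma\alpha\le Ce. \tag{23}
$$

The new metric is

$$
k=h-(1-\alpha^2)\,n\otimes n
$$

on $U$, and $k=h$ elsewhere. It is smooth, and

$$
{\rm vol}(\Sigma,k)=\int_\Sigma\alpha\le Ce. \tag{24}
$$

Its scalar curvature need not be bounded below pointwise, but the dangerous terms form a divergence. Use local coordinates on $U$ consisting of $\phi$ and two functions constant along $N$. Both metrics take the form $L^2d\phi^2+\beta$, with the same metric $\beta$ on the level surfaces. The lapse is $L=1/|N|$ for $h$ and $L=\alpha/|N|$ for $k$.

For any metric of this form let $m$ be the unit normal of the level surfaces, $A$ their second fundamental form, and $H={\rm tr}\,A={\rm div}\,m$. The usual Gauss-Codazzi decomposition is

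$$
R=R_\beta+H^2-|A|^2+{\rm div}\,Z,\qquad Z=-2\bigl(Hm+\nabla^\beta\log L\bigr). \tag{25}
$$

For $h$, the form $A_h$ is the restriction of $S/|N|$ to the level surface. It is bounded, and so is $R_\beta$ by the Gauss equation. By (11), $Z_h$ and ${\rm div}_hZ_h$ are bounded too.

For $k$ we have $A_k=A_h/\alpha$, which is bounded by (23). The same estimates show that $|Z_k|_k\le C$. Moreover $|Z_h|_k\le|Z_h|_h$, and

$$
{\rm div}_kZ_h={\rm div}_hZ_h+Z_h(\log\alpha)
$$

is bounded. The field $Y=Z_k-Z_h$ has compact support in $U$, and we extend it by zero. Outside $U$ we have $R_k=-6$. Thus (25) gives, on all of $\Sigma$,

$$
R_k\ge-C+{\rm div}_kY,\qquad|Y|_k\le C.
$$

For any function $f$, with norms and integrals taken with respect to $k$, it follows that

$$
\int\bigl(8|df|^2+R_kf^2\bigr)\ge\int\bigl(8|df|^2-2|Y||f||df|-Cf^2\bigr)\ge-K\int f^2,
$$

where $K$ is universal. By (5) and (24), ${\cal V}(\Sigma)\le Ce$. This proves (A).

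## The Einstein Action

Suppose now that $2M$ is aspherical. Its Euler number is the alternating sum of its $L^2$-Betti numbers, so Sauer's theorem gives

$$
e(M)\le C\,{\rm vol}(M)={8\pi C\over3}\,I_{\rm euc}.
$$

Combining this with (A) and (B), and restoring $\Lambda$ by scaling, we obtain (C).

Asphericity may be replaced by either of two geometrical conditions.

(i) If the mean value of $|W|^2$ over $M$ is at most $\kappa\Lambda^2$, then (1) gives (C) with constant $C(1+\kappa)$.

(ii) If, in units with $\Lambda=-3$, every unit ball in the universal cover of $2M$ has volume at least $v>0$, then (C) holds with a constant depending only on $v$. Indeed Cheeger and Naber [17] showed that the integral of $|{\rm Rm}|^2$ over such a ball is at most $C(v)$. Integrating over centres in a fundamental domain gives $v\int_{2M}|{\rm Rm}|^2\le C(v)\,{\rm vol}(2M)$, and we apply (2).

I have not proved (C) with no hypothesis at all. By (A) and (B), it could fail only along a sequence of instantons with non-aspherical doubles, whose mean square Weyl curvature diverges and whose universal covers collapse somewhere. Nor have I computed the constants, which depend on those of Cheeger and Tian. For hyperbolic instantons one should continue to use Miyamoto's explicit bound.

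## Wormholes and the Complexity of Initial Data

Suppose that $\Sigma$ is connected and admits a hyperbolic metric, which need not be the induced one. The number of generators required for $\pi_1(\Sigma)$ is at most $C\,{\cal V}(\Sigma)$ [18]. If, as in [2], wormholes are detected by the first Betti number, then any instanton with aspherical double which creates $\Sigma$ satisfies

$$
I_{\rm euc}\ge{c\over|\Lambda|}\,b_1(\Sigma).
$$

Each wormhole therefore costs a definite amount of action, whether or not the instanton is locally homogeneous. This is a statement about individual saddle points. Their number can still compete with their action in the sum over topologies [7].

We can also say how the Matveev complexity escapes control. By the theorem of Jørgensen and Thurston [19], the closed hyperbolic 3-manifolds of bounded volume are all Dehn fillings of finitely many manifolds. By (A) the same is true of all boundaries of hyperbolic topology created by instantons of bounded Euler number. By (C) it is true at bounded action in the aspherical case. For these universes Dehn filling, as in the examples of [7], is the only way in which the Matveev complexity can become unbounded.
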